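\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Out}{\mathrm{Out}}

\title[The second ramification group of a big action]{Automorphism $p$-groups of curves and the second ramification group of a big action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$-group $G$ of automorphisms of a curve of genus $g\geq 2$ in characteristic $p$ defines a big action if $|G|/g>2p/(p-1)$. Lehr and Matignon asked which groups occur as the second ramification group $G_2$ of a big action. We prove that every finite $p$-group $H$ is a retract of some $G_2$, with kernel contained in a power of the Frattini subgroup $\Phi(H)$ and with $|G|/g$ arbitrarily large. Hence there is no restriction on the class, the exponent or the derived length of $G_2$. We also show that the construction is optimal as $|G|/g$ grows. In this range $\Phi(H)$ is a section of the kernel of every surjection $G_2\to H$, and $H$ occurs as a direct factor of $G_2$ exactly when $\Phi(H)$ is central.
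\end{abstract}
\thanks{{\bf keywords:} Automorphisms, Curves, Big actions, Ramification groups, Harbater--Katz--Gabber covers, Frattini subgroup.}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $X$ be a smooth connected projective curve over $k$ whose genus $g_X$ is at least $2$, and let $G$ be a $p$-group of automorphisms of $X$. All primes $p$ are allowed.

The order of $G$ is not bounded by any linear function of the genus \cite{Sti}. Building on work of Nakajima \cite{Nak}, Lehr and Matignon \cite{LM} introduced the \emph{big actions}, the pairs $(X,G)$ with
\[
\frac{|G|}{g_X}>\frac{2p}{p-1}.
\]
In a big action $G$ fixes one point and acts freely elsewhere. If $G_2$ is the second ramification group at this point, then $X/G_2$ is a projective line on which $G/G_2$ acts by translations. So the main unknown in the structure of $G$ is the group $G_2$. In the problem list of the 2004 Leiden workshop, Lehr and Matignon ask \cite{Leiden}:
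\begin{quote}
\emph{What are the possible groups that can occur for $G_2$?}
\end{quote}
They expected serious restrictions, since $G_2$ was elementary abelian in all the examples they knew.

Some restrictions do exist. The group $G_2$ is both the commutator subgroup and the Frattini subgroup of $G$. It is never cyclic of order greater than $p$, and it is never non-abelian with cyclic centre \cite{Leiden,MR}. On the side of examples, the elementary abelian case was analysed by Rocher \cite{Ro}. Matignon and Rocher \cite{MR} used ray class fields to obtain abelian groups $G_2$ of large exponent. The first non-abelian examples were found, for $p>2$, by Chr\'etien and Matignon \cite{CM}. In the last two constructions the group is computed from the curve. As far as we know, there has been no way to prescribe a general $p$-group in advance.

This article has two aims. We write $\Phi(H)$ for the Frattini subgroup of a finite $p$-group $H$, and $Z(H)$ for its centre.
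\begin{enumerate}
\item[(I)] For every $H\neq 1$ we construct big actions, with $|G|/g_X$ as large as we wish, for which $G_2=A\rtimes H$ and $A$ lies in a power of $\Phi(H)$.
\item[(II)] We prove that the term $\Phi(H)$ cannot be avoided once $|G|/g_X$ exceeds an explicit constant depending on $H$. Together with (I), this determines which groups occur with unbounded ratio $|G|/g_X$ as $G_2$, as a direct factor of $G_2$, or as a quotient of $G_2$ with kernel in a given variety of groups.
\end{enumerate}

\begin{remark}\label{rem:scope}
Aim (I) settles the question of Lehr and Matignon for the subgroups, the quotients, the retracts and the identities of $G_2$. For isomorphism types and for direct factors our answer is asymptotic in $|G|/g_X$. We do not list the groups which occur only with bounded ratio.
\end{remark}

Two ingredients come from earlier work. Covers of the affine line which are stable under a large group of translations are the source of the examples in \cite{MR} and \cite{CM}. The filtration of polynomials by the digit sums of their exponents was applied to big actions in \cite{Ro}. In (I) we scale the group of translations by a parameter and let the parameter go to zero, and this degeneration produces a copy of $H$ inside $G_2$. In (II) the digit sums show that many independent conjugates of a character force a large genus.

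The article is organized as follows. Section \ref{sec:def} contains the background and the statements of the two main theorems. Section \ref{sec:char} collects some facts on quotient curves and Artin--Schreier characters. The construction is carried out in section \ref{sec:constr}, and the bounds for $|G|/g_X$ are proved in section \ref{sec:bound}. In section \ref{sec:app} we derive the classification results.

\section{Definitions and main results}\label{sec:def}

\subsection{Ramification filtration}
Let $G$ be a $p$-group acting faithfully on a smooth curve and fixing a point $P$. We write
\[
G=G_0=G_1\supseteq G_2\supseteq\cdots
\]
for the lower ramification filtration at $P$, and $G^s$ for the upper one. We use the following facts from \cite[Chap.~IV]{Se}. The group $G/G_2$ is elementary abelian. A subgroup $T$ has $T_i=T\cap G_i$. The upper filtration is compatible with quotients. The exponent of the different is
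\begin{equation}\label{eq:diff}
\sum_{i\geq 0}(|G_i|-1)=|G|\int_{-1}^{\infty}\left(1-\frac{1}{|G^s|}\right)ds .
\end{equation}
Throughout, the trivial group counts as elementary abelian.

\subsection{Harbater--Katz--Gabber covers}
\begin{definition}
An \emph{HKG-cover} is a connected Galois cover $X\to\PP^1$ of smooth projective curves which is \'etale over $\A^1$ and whose group is a $p$-group.
\end{definition}

These are the covers studied in \cite{Ha,Ka}. They are totally ramified over $\infty$, because $\PP^1$ is simply connected and every proper subgroup of a $p$-group lies in a proper normal subgroup.

The group $\pi_1(\A^1_k)$ has $p$-cohomological dimension at most one \cite{Se2}. We use this in the following form.

\begin{proposition}\label{prop:lift}
If $H\to\bar H$ is a surjection of finite $p$-groups, then every continuous homomorphism $\pi_1(\A^1_k)\to\bar H$ lifts to $H$.
\end{proposition}

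\subsection{Big actions}
\begin{definition}
Let $X$ be a smooth connected projective curve with $g_X\geq 2$, and let $G$ be a $p$-group of automorphisms of $X$. The \emph{ratio} of $(X,G)$ is $|G|/g_X$. The pair is a \emph{big action} if its ratio is greater than $2p/(p-1)$.
\end{definition}

\begin{proposition}[{\cite[Prop.~8.5]{LM}, \cite[\S 2]{MR}}]\label{prop:big}
If $(X,G)$ is a big action, then $X\to X/G$ is an HKG-cover. The second ramification group at its ramified point satisfies $G_2=[G,G]=\Phi(G)$.
\end{proposition}

\subsection{Main results}
Our first theorem provides the examples.

\begin{theorem}\label{thm:exist}
Let $H\neq1$ be a finite $p$-group and let $M$ be a real number. There is a big action $(X,G)$ of ratio greater than $M$ such that
\[
G_2\cong A\rtimes H .
\]
Here $A$ is a subgroup of $\Phi(H)^m$ for some $m$, and $H$ acts on $A$ by conjugating all the coordinates.
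\end{theorem}

\begin{proof}
This is proved in section \ref{sec:proof}, from propositions \ref{prop:translate} and \ref{prop:diag}.
\end{proof}

For a finite $p$-group $H$, let $\nu(H)$ be the number of its normal subgroups, and put
\[
c(H)=\frac{2p}{p-1}\,\nu(H)^2\max_{Q}|\Out(Q)|,
\]
where $Q$ runs over the quotients of $H$. Our second theorem is a converse to the first.

\begin{theorem}\label{thm:converse}
Let $H$ be a finite $p$-group and let $(X,G)$ be a big action of ratio greater than $c(H)$.
\begin{enumerate}
\item If $R$ is a normal subgroup of $G_2$ with $G_2/R\cong H$, then $\Phi(H)$ is isomorphic to a subgroup of a quotient of $R$.
\item If $H$ is isomorphic to a direct factor of $G_2$, then $\Phi(H)\subseteq Z(H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is proved in section \ref{sec:kernels} and part (2) in section \ref{sec:factors}.
\end{proof}

\section{Quotients and characters of HKG-covers}\label{sec:char}

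In this section $X\to\PP^1$ is any HKG-cover, with group $G$.

\begin{lemma}\label{lem:genus}
Let $T$ be a subgroup of $G$. Then $g_X\geq |T|\,g_{X/T}$. Moreover $X/T$ is rational if and only if $G_2\subseteq T$.
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula for $X\to X/T$ reads
\[
2g_X=2|T|\,g_{X/T}+\sum_{i\geq2}\big(|T\cap G_i|-1\big).
\]
This gives the inequality. Comparing with the same formula for $G$, we find
\[
2|T|\,g_{X/T}=\sum_{i\geq 2}\big(|G_i|-|T\cap G_i|\big).
\]
The sum vanishes exactly when $G_2\subseteq T$.
\end{proof}

Call a polynomial in $k[x]$ \emph{reduced} if all its exponents are prime to $p$. Every class in $k[x]/\{h^p-h:h\in k[x]\}$ contains exactly one reduced polynomial. For $F=\sum F_nx^n$ it is
\begin{equation}\label{eq:red}
\sum_{p\nmid n}\Big(\sum_{j\geq0}F_{np^j}^{1/p^j}\Big)x^n .
\end{equation}
The \emph{weight} of a polynomial is the largest sum of base $p$ digits among its exponents. We give the zero polynomial degree $0$ and weight $0$. Passing to the reduced representative does not increase the weight.

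Let $T$ be a subgroup with $G_2\subseteq T\subseteq G$. It is normal in $G$, and $X/T$ is rational. Choose a coordinate $x$ on $X/T$ whose pole is the image of the ramified point. The $p$-group $G/T$ fixes this pole, so it acts by translations of $x$.

A homomorphism $\chi:T\to\F_p$ defines an Artin--Schreier cover $y^p-y=f_\chi(x)$ with $f_\chi$ reduced, and $\chi\mapsto f_\chi$ is additive. We write $\deg\chi$ and $w(\chi)$ for the degree and the weight of $f_\chi$. If $\chi\neq0$, then
\begin{equation}\label{eq:AS}
g_{X/\ker\chi}=\tfrac12(p-1)(\deg\chi-1).
\end{equation}
An element $\tau\in G$ acts on the characters of $T$ by $(\tau\chi)(s)=\chi(\tau^{-1}s\tau)$. The polynomial $f_{\tau\chi}$ is the reduced representative of a translate of $f_\chi$.

\begin{lemma}\label{lem:weight}
Let $\chi:T\to\F_p$ be a homomorphism.
\begin{enumerate}
\item The conditions $\chi(G_2)=0$, $\deg\chi\leq1$ and $w(\chi)\leq 1$ are equivalent.
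\item For $\tau\in G$ we have $w\big((\tau-1)\chi\big)\leq\max\{w(\chi)-1,0\}$.
\item If $w(\chi)\geq (p-1)r+1$ for an integer $r\geq 0$, then $\deg\chi\geq 2p^r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two conditions in (1) are equivalent by lemma \ref{lem:genus} and eq.~\eqref{eq:AS}. The last two are equivalent because $1$ is the only integer prime to $p$ with digit sum $1$.

By Lucas' theorem, every exponent in $(x+a)^n-x^n$ has a smaller digit sum than $n$. This proves (2).

An integer less than $p^r$ has digit sum at most $(p-1)r$, with equality only for $p^r-1$. Hence every integer less than $2p^r-1$ has digit sum at most $(p-1)r$. This proves (3).
\end{proof}

\section{Constructing big actions}\label{sec:constr}

Let $Y\to\PP^1$ be an HKG-cover with group $H$ and with $g_Y\geq2$. Let $x$ be the coordinate on $\A^1$, and let $Y^\circ\to\A^1$ be the affine part of the cover. For $a\in k$ we denote by $Y_a$ the pullback of $Y$ along $x\mapsto x+a$.

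\subsection{The compositum of the translates}
For a finite additive subgroup $V\subset k$, let $X_V$ be the smooth projective curve whose function field is the compositum of the fields $k(Y_a)$, $a\in V$, in a separable closure of $k(x)$.

\begin{proposition}\label{prop:translate}
The map $X_V\to\PP^1/V$ is an HKG-cover. If $G$ is its group and $u$ is the largest upper ramification jump of $Y\to\PP^1$, then
\[
g_{X_V}\geq 2\qquad\text{and}\qquad \frac{|G|}{g_{X_V}}\geq\frac{2|V|}{u}.
\]
\end{proposition}

\begin{proof}
The automorphisms of the separable closure over $k(x)^V$ permute the fields $k(Y_a)$, $a\in V$. So $X_V\to\PP^1/V$ is Galois. Its group $G$ is an extension of $V$ by $S=\mathrm{Gal}(k(X_V)/k(x))$, and $S$ embeds in $\prod_{a\in V}H$. Thus $G$ is a $p$-group. The cover is \'etale over $\A^1/V\cong\A^1$, and $g_{X_V}\geq g_Y\geq2$.

All the covers $Y_a\to\PP^1$ have the same upper jumps. Hence $S^s$ has trivial image in every factor $H$ when $s>u$, and so $S^s=1$. By eq.~\eqref{eq:diff} and the Riemann--Hurwitz formula,
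\[
2g_{X_V}\leq 2-2|S|+|S|(u+1)\leq |S|\,u .
\]
Since $|G|=|V|\,|S|$, the result follows.
\end{proof}

So $(X_V,G)$ is a big action as soon as $V$ is large. It remains to control its group $G_2$.

\subsection{Letting the translates collide}
Fix a finite additive subgroup $W\subset k$. We write $H^W$ for the group of tuples $s=(s_v)_{v\in W}$ with $s_v\in H$, and $\Delta\cong H$ for its diagonal subgroup.

\begin{proposition}\label{prop:diag}
Assume that every nonzero homomorphism $H\to\F_p$ defines a subcover of $Y\to\PP^1$ whose reduced polynomial has degree at least $2$. Then there is $t\in k^*$ with the following property. For $V=tW$, the group $S=\mathrm{Gal}(k(X_V)/k(x))$ can be embedded in $H^W$ so that the projection $s\mapsto s_v$ defines the $H$-cover $Y_{tv}$ for every $v\in W$, and so that
\[
\Delta\subseteq G_2\subseteq S\subseteq H^W .
\]
\end{proposition}

\begin{proof}
Regard $t$ as a variable. For each $v\in W$ pull back $Y^\circ$ along the map $\A^2\to\A^1$, $(x,t)\mapsto x+tv$. The fibre product of these covers is an \'etale $H^W$-torsor $\mathcal Y\to\A^2$. Over the line $t=0$ all the factors are equal to $Y^\circ$, so $\mathcal Y$ contains a diagonal copy $D$ of $Y^\circ$, which is stable under $\Delta$.

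Let $\mathcal X$ be the connected component of $\mathcal Y$ containing $D$, and let $\Sigma\subseteq H^W$ be its stabilizer. Then $\mathcal X\to\A^2$ is a connected $\Sigma$-torsor and $\Delta\subseteq\Sigma$.

Let $B$ be the smooth affine curve whose coordinate ring is the integral closure of $k[t]$ in $k(\mathcal X)$. The group $\Sigma$ acts on $B$; let $S$ be the kernel of this action. The normal surface $\A^1\times B$ is an intermediate cover of $\mathcal X\to\A^2$, and it is equal to $\mathcal X/S$. In particular $\Sigma/S$ acts freely on $B$. The connected curve $D$ lies over $t=0$, so it maps to a single point $b_0\in B$. This point is fixed by $\Delta$, and therefore
\[
\Delta\subseteq S .
\]

For $b\in B(k)$ the fibre $\mathcal X_b$ is an $S$-torsor over $\A^1$. We claim that all but finitely many $b$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The curve $\mathcal X_b$ is connected, and $t(b)\neq0$.
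\item[(b)] For every homomorphism $\chi:S\to\F_p$ with $\chi(\Delta)\neq0$, the $\F_p$-torsor induced from $\mathcal X_b$ by $\chi$ has a reduced polynomial of degree at least $2$.
\end{enumerate}
The field $k(B)$ is algebraically closed in $k(\mathcal X)$, so the generic fibre of $\mathcal X\to B$ is geometrically irreducible. This gives (a), by \cite[9.7.8]{EGA}.

For (b), fix $\chi$. The $\F_p$-torsor which it induces on the affine surface $\A^1\times B$ has an equation $y^p-y=F$ with $F\in\mathcal O(B)[x]$. Let $a_n(b)$ be the coefficient of $x^n$ in the reduced representative of $F(x,b)$. By eq.~\eqref{eq:red}, some power $a_n^{p^j}$ is a regular function on $B$. The torsor $\mathcal X_{b_0}$ is induced from the $\Delta$-torsor $D\cong Y^\circ$, and $\chi(\Delta)\neq0$. So our hypothesis gives $a_n(b_0)\neq0$ for some $n\geq2$. Hence $a_n(b)\neq0$ for all but finitely many $b$. There are only finitely many $\chi$, so the claim is proved.

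Choose $b$ satisfying (a) and (b), and put $t=t(b)$ and $V=tW$. By (a), $\mathcal X_b$ is a connected component of the fibre product of the covers $Y^\circ_{tv}$. It is therefore the affine part of $X_V$, its group over the $x$-line is $S$, and the projections of $S$ define the covers $Y_{tv}$.

Since $X_V/S$ is rational, lemma \ref{lem:genus} gives $G_2\subseteq S$. A homomorphism $\chi:S\to\F_p$ with $\chi(G_2)=0$ has degree at most $1$ by lemma \ref{lem:weight}(1), so $\chi(\Delta)=0$ by (b). As $S/G_2$ is elementary abelian, $G_2$ is the intersection of the kernels of these homomorphisms. Hence $\Delta\subseteq G_2$.
\end{proof}

\subsection{Proof of theorem \ref{thm:exist}}\label{sec:proof}
Write $H/\Phi(H)\cong\F_p^d$. The equations
\[
y_i^p-y_i=x^{1+p^{i+1}},\qquad 1\leq i\leq d,
\]
define a surjection $\pi_1(\A^1_k)\to H/\Phi(H)$. By proposition \ref{prop:lift} it lifts to $H$, and the lift is surjective because it is surjective modulo the Frattini subgroup. Let $Y\to\PP^1$ be the resulting HKG-cover.

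Every nonzero homomorphism $\theta:H\to\F_p$ corresponds to a nonzero $\F_p$-linear combination $f_\theta$ of the monomials $x^{1+p^{i+1}}$. Its degree is at least $1+p^2$. So $g_Y\geq2$ by eq.~\eqref{eq:AS}, and proposition \ref{prop:diag} applies to $Y$.

Let $u$ be the largest upper jump of $Y\to\PP^1$. Choose $W$ so large that $2|W|/u$ exceeds both $M$ and $2p/(p-1)$, and let $V=tW$ be given by proposition \ref{prop:diag}. By proposition \ref{prop:translate}, $(X_V,G)$ is a big action of ratio greater than $M$.

For $\theta:H\to\F_p$ and $v\in W$, the character
\[
s\mapsto\theta(s_v)-\theta(s_0)
\]
of $S$ corresponds to the polynomial $f_\theta(x+tv)-f_\theta(x)$. Since $f_\theta$ has weight at most $2$, this polynomial has weight at most $1$. By lemma \ref{lem:weight}(1) the character vanishes on $G_2$. This holds for every $\theta$, so
\[
s_vs_0^{-1}\in\Phi(H)\qquad\text{for all } s\in G_2,\ v\in W .
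\]
Therefore the normal subgroup $A=\{s\in G_2:s_0=1\}$ of $G_2$ lies in $\Phi(H)^W$. The projection $s\mapsto s_0$ maps $\Delta\subseteq G_2$ isomorphically onto $H$. Hence $G_2=A\rtimes\Delta$. \qed

\subsection{Examples}
\begin{example}
If $H$ is abelian, then $G_2\cong H\times A$, where $A$ is abelian of smaller exponent than $H$. So every finite abelian $p$-group is a direct factor of an abelian group $G_2$.
\end{example}

\begin{example}
If $H$ is extraspecial, then $\Phi(H)$ is central of order $p$, and $G_2\cong H\times(\Z/p\Z)^n$ for some $n$. For $p=2$ we obtain in particular groups of the form $Q_8\times(\Z/2\Z)^n$. The second factor is necessary, because $G_2$ is never extraspecial \cite{Leiden}.
\end{example}

\section{Bounding the ratio}\label{sec:bound}

In this section $(X,G)$ is a big action.

\begin{lemma}\label{lem:extend}
Let $R$ be a normal subgroup of $G_2$ such that $Q=G_2/R$ is not elementary abelian, and let $N=[G:N_G(R)]$. There are a subgroup $T$ with
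\[
G_2\subseteq T\subseteq N_G(R),\qquad [G:T]\leq N\,|\Out(Q)|,
\]
and a homomorphism $\psi:T\to\Q/\Z$ such that $\psi(R)=0$ and $\psi|_{G_2}$ has order $p$. Moreover
\[
\frac{|G|}{g_X}\leq\frac{2p}{p-1}\,N\,|\Out(Q)| .
\]
\end{lemma}

\begin{proof}
The group $E=N_G(R)/R$ contains $Q$ as a normal subgroup, and $E/Q$ is elementary abelian. Let $C$ be the centralizer of $Q$ in $E$, and let $T$ be the preimage of $QC$ in $N_G(R)$. The group $E/QC$ embeds in $\Out(Q)$, which gives the bound for $[G:T]$.

We claim that $Q$ is not contained in the commutator subgroup of $QC$. If $Q$ is not abelian, it maps onto the nontrivial $p$-group $QC/C$, and the claim follows. If $Q$ is abelian, then $QC=C$, the group $Q$ is central in $C$, and $C/Q$ is elementary abelian. Commutators in $C$ are then central and satisfy $[a,b]^p=[a^p,b]=1$. So $[C,C]$ is elementary abelian, and it cannot contain $Q$.

By the claim, some character $QC\to\Q/\Z$ is nonzero on $Q$. A suitable multiple of it has a restriction to $Q$ of order $p$, and it gives $\psi$.

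The second ramification group of $T$ is $T\cap G_2=G_2$. It is not equal to $[T,T]$, because $\psi(G_2)\neq0$. By proposition \ref{prop:big}, the pair $(X,T)$ is not a big action. Thus $|T|/g_X\leq 2p/(p-1)$, which gives the last inequality.
\end{proof}

\subsection{Kernels}\label{sec:kernels}
\begin{proof}[Proof of theorem \ref{thm:converse}(1)]
Identify $H$ with $G_2/R$. For $\tau\in G$ put $L_\tau=R\cdot\tau R\tau^{-1}$, a normal subgroup of $G_2$. The group $L_\tau/R$ is a quotient of $\tau R\tau^{-1}\cong R$. If $G_2/L_\tau$ is elementary abelian for some $\tau$, then $\Phi(H)\subseteq L_\tau/R$ and we are done.

Suppose that $G_2/L_\tau$ is not elementary abelian for any $\tau$. Both $L_\tau$ and $\tau^{-1}L_\tau\tau$ are normal subgroups of $G_2$ containing $R$. So the map
\[
\tau\mapsto(L_\tau,\ \tau^{-1}L_\tau\tau)
\]
takes at most $\nu(H)^2$ values, and some value $(L,L')$ is taken at least $|G|/\nu(H)^2$ times. If $\tau$ and $\tau'$ both give this value, then $\tau'\tau^{-1}$ normalizes $L$. Hence $[G:N_G(L)]\leq\nu(H)^2$. The group $G_2/L$ is a quotient of $H$, so lemma \ref{lem:extend} applied to $L$ gives $|G|/g_X\leq c(H)$. This contradicts the hypothesis.
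\end{proof}

\subsection{Direct factors}\label{sec:factors}
The centralizer of a direct factor of $G_2$ may have many conjugates under $G$, so the bound of lemma \ref{lem:extend} is not enough for part (2). We now show that the factor $N$ can be removed when the conjugates are independent.

\begin{proposition}\label{prop:indep}
Let $R$ be a normal subgroup of $G_2$ such that $Q=G_2/R$ is not elementary abelian. Let $R_1,\ldots,R_N$ be the distinct conjugates of $R$ under $G$. If the map $G_2\to\prod_{i=1}^NG_2/R_i$ is surjective, then
\[
\frac{|G|}{g_X}\leq\frac{2p}{p-1}\,|\Out(Q)| .
\]
\end{proposition}

\begin{proof}
By lemma \ref{lem:extend} we may assume that $N>1$. Let $T$ and $\psi$ be as in that lemma. Since $N_G(R)$ contains $G_2$, it is normal in $G$ and $G/N_G(R)$ is elementary abelian. Write $N=p^r$, and choose $\tau_1,\ldots,\tau_r\in G$ which map to a basis of this quotient.

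The character $p\psi$ factors through $T/G_2$, on which $G$ acts trivially. Therefore
\[
\chi=(\tau_1-1)\psi
\]
is killed by $p$, and we regard it as a homomorphism $T\to\F_p$. Consider the operator
\[
\partial=(\tau_1-1)^{p-2}\prod_{i=2}^r(\tau_i-1)^{p-1},
\]
which is a product of $(p-1)r-1$ factors of the form $\tau-1$. The character $\psi|_{G_2}$ has order $p$, and $(\tau-1)^{p-1}\equiv1+\tau+\cdots+\tau^{p-1}$ modulo $p$. Hence
\[
(\partial\chi)|_{G_2}=\sum_{0\leq a_1,\ldots,a_r<p}\big(\tau_1^{a_1}\cdots\tau_r^{a_r}\psi\big)\big|_{G_2}.
\]
The $N$ summands are nonzero characters of the $N$ groups $G_2/R_i$, one for each $i$. By the surjectivity hypothesis their sum is nonzero.

Now apply the three parts of lemma \ref{lem:weight} in turn. They give
\[
w(\partial\chi)\geq2,\qquad w(\chi)\geq(p-1)r+1,\qquad \deg\chi\geq2N-1 .
\]
By eq.~\eqref{eq:AS} the curve $X/\ker\chi$ has genus at least $(p-1)(N-1)$. By lemma \ref{lem:genus},
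\[
g_X\geq\frac{|T|}{p}\,(p-1)(N-1).
\]
Since $|G|\leq N\,|\Out(Q)|\,|T|$ and $N/(N-1)\leq2$, the result follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:converse}(2)]
Write $G_2=H_1\times\cdots\times H_n$ with directly indecomposable factors, in such a way that $H$ is isomorphic to the product of some of them. Suppose that $\Phi(H)\not\subseteq Z(H)$, that is, $H/Z(H)$ is not elementary abelian. After renumbering, $H_1$ is a factor of $H$ and $Q=H_1/Z(H_1)$ is not elementary abelian.

Let $C_i$ be the centralizer of $H_i$ in $G_2$. Then $G_2/C_i\cong H_i/Z(H_i)$, and the map $G_2\to\prod_iG_2/C_i$ is surjective.

By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Rob}, two decompositions of a finite group into indecomposable factors differ by a renumbering and a central automorphism. So every automorphism of $G_2$ permutes the subgroups $H_iZ(G_2)$, and hence also their centralizers $C_i$. In particular the conjugates of $C_1$ under $G$ are among the $C_i$.

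Proposition \ref{prop:indep} therefore applies to $R=C_1$. As $Q$ is a quotient of $H$, it gives $|G|/g_X\leq c(H)$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Identities of $G_2$}
\begin{corollary}\label{cor:laws}
For every finite $p$-group $H\neq1$ there are big actions of arbitrarily large ratio for which $G_2$ satisfies exactly the same group identities as $H$. In particular $G_2$ has the same exponent, nilpotency class and derived length as $H$.
\end{corollary}

\begin{proof}
The group $A\rtimes H$ of theorem \ref{thm:exist} contains $H$ and embeds in a power of $H$.
\end{proof}

Taking for $H$ the groups of unitriangular matrices over $\F_p$, we see that the derived length of a big action is unbounded in every characteristic.

\subsection{Big actions of unbounded ratio}
We say that a condition on $G_2$ \emph{occurs with unbounded ratio} if it is satisfied by big actions of arbitrarily large ratio. For conditions involving a fixed group $H$, the two main theorems give the following classification.

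\begin{corollary}\label{cor:class}
Let $H\neq1$ be a finite $p$-group and let $j\geq0$ be an integer. Let $\mathfrak V$ be a nonempty class of finite $p$-groups which is closed under isomorphisms, subgroups, quotients and finite direct products.
\begin{enumerate}
\item The condition that $G_2/R\cong H$ for some normal subgroup $R\in\mathfrak V$ occurs with unbounded ratio if and only if $\Phi(H)\in\mathfrak V$.
\item The condition that $H$ is a direct factor of $G_2$ occurs with unbounded ratio if and only if $\Phi(H)\subseteq Z(H)$.
\item The condition that $G_2\cong H\times A$, with $A$ abelian of exponent dividing $p^j$, occurs with unbounded ratio if and only if $\Phi(H)$ is central and has exponent dividing $p^j$.
\item The condition $G_2\cong H$ occurs with unbounded ratio if and only if $H$ is elementary abelian. For any other $H$, it implies
\[
|G|\leq\frac{2p}{p-1}\,|\Out(H)|\,g_X .
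\]
\end{enumerate}
\end{corollary}

\begin{proof}
In theorem \ref{thm:exist} the group $A$ belongs to $\mathfrak V$ whenever $\Phi(H)$ does, and $H$ acts trivially on $A$ whenever $\Phi(H)$ is central. This proves sufficiency in (1), (2) and (3).

Necessity in (1) and (2) is theorem \ref{thm:converse}. Necessity in (3) follows from (2) and from (1), applied to the class of abelian groups of exponent dividing $p^j$.

The first assertion of (4) is the case $j=0$ of (3). The inequality is lemma \ref{lem:extend} for $R=1$.
\end{proof}

\begin{example}
The group $\Z/p^3\Z$ occurs with unbounded ratio as a direct factor of $G_2$, but not with an elementary abelian complement. A group of nilpotency class at least three occurs with unbounded ratio as a retract of $G_2$, but not as a direct factor.
\end{example}

\end{document}
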